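\documentclass{article}

\usepackage{a4wide}
\usepackage{xspace}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\emph{Proof.}}{\hfill $\Box$ \medskip\\}

\newcommand{\etal}{\emph{et al.}\xspace}
\newcommand{\Vis}{\mathord{\it Vis}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\pos}{\mathrm{pos}}

\title{On Computing the Spanning Ratio of Plane Constrained Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider $n$ points $P$ in the plane, $k$ non-crossing segments $S$ between them, and a plane subgraph $G$ of the visibility graph $\Vis(P,S)$. We show that the exact spanning ratio of $G$ can be computed in $\Ot(n^{5/3}(k+1)^{1/3})$ expected time. For $k=0$, this computes the spanning ratio of an arbitrary plane geometric graph in $\Ot(n^{5/3})$ time, where the best previous bound was quadratic up to a logarithmic factor. The running time stays truly subquadratic for $k=O(n^{1-\epsilon})$ constraints. We then show that if edges may cross, the Strong Exponential Time Hypothesis rules out a truly subquadratic algorithm, even without constraints.
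\end{abstract}

\section{Introduction}
In a \emph{geometric graph}, the vertices are points in the plane and each edge is a straight segment whose weight is its length. The graph is \emph{plane} if its edges do not cross. We write $|uv|$ for the Euclidean distance between $u$ and $v$, and $d_G(u,v)$ for their shortest-path distance in a graph $G$. If $G$ is a spanning subgraph of $H$, the \emph{spanning ratio} of $G$ with respect to $H$ is the maximum of $d_G(u,v)/d_H(u,v)$ over all pairs of distinct vertices. When this is at most $t$, we call $G$ a \emph{$t$-spanner} of $H$. We refer to~\cite{BS13,NS07} for surveys.

Let $P$ be a set of $n$ points and let $S$ be a set of $k$ pairwise non-crossing segments between them, called \emph{constraints}. Two points of $P$ are \emph{visible} to each other if the segment joining them crosses no constraint, and the visible pairs are the edges of the \emph{visibility graph} $\Vis(P,S)$. For $k=0$ this is the complete Euclidean graph. Many plane spanners of $\Vis(P,S)$ are known. Bose and Keil~\cite{BK06} analyzed the constrained Delaunay triangulation. Bose~\etal~\cite{BFRV19} proved that the constrained half-$\theta_6$-graph is a 2-spanner, and extracted from it a 6-spanner in which each degree exceeds the number of incident constraints by at most six. Without constraints, Mo~\etal~\cite{MCD26} recently bounded the spanning ratio of the Delaunay triangulation by $1.5949$. These are worst-case guarantees. We study the problem of determining the spanning ratio of a given plane graph.

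Without constraints, this problem goes back to Narasimhan and Smid~\cite{NS00}, who gave approximation algorithms. The exact value follows in $O(n^2)$ time from all-pairs shortest paths~\cite{F87}. Near-linear exact algorithms exist for paths, cycles and trees~\cite{AKKLMSS08} and for graphs of bounded treewidth~\cite{CK09}. For general plane graphs, Wulff-Nilsen~\cite{W08} obtained $O(n^2(\log\log n)^4/\log n)$ time. He also gave an $\Ot(n^{3/2})$ algorithm for the maximum detour~\cite{W10}, a different quantity in which all points on the edges count. Here and below, $\Ot$ hides factors polylogarithmic in $n$. To our knowledge, it has remained open whether the spanning ratio of a plane graph can be computed in \emph{truly subquadratic} time, that is, in $O(n^{2-\epsilon})$ time for some $\epsilon>0$.

In this article, we answer this question affirmatively, and we do so in the constrained setting. The spanning ratio of a plane subgraph of $\Vis(P,S)$ can be computed in $\Ot(n^{5/3}(k+1)^{1/3})$ expected time (Theorem~\ref{theo:Main}). For $k=0$ this equals the bound of Gawrychowski~\etal~\cite{GKMSW21} for the diameter of a weighted planar graph. For $k=\Theta(n)$ we obtain no improvement over quadratic time. We also show that crossings make the problem quadratic under the Strong Exponential Time Hypothesis (Theorem~\ref{theo:LowerBound}).

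We follow the approach that Cabello~\cite{C19} introduced for the diameter: split the graph into pieces and, for every source, examine a Voronoi diagram in every piece. The diagrams themselves are computed by the algorithm of~\cite{GKMSW21}. Two difficulties remain.

First, the diameter algorithms summarize a part of a Voronoi cell by one precomputed number. For the spanning ratio, the worst vertex of such a part depends on the location of the source, so a whole search structure is needed. We show that every Voronoi diagram is a union of a few orthogonal ranges in two fixed orders of the vertices, which lets all sources share these structures. Range searching on differences of distances was used by Cabello and Knauer~\cite{CK09}, and the use of weighted nearest neighbors for the spanning ratio is due to Agarwal~\etal~\cite{AKKLMSS08}.

Second, the visibility graph can have quadratic size and need not have a compact representation~\cite{AAAS94}. We never list the visible pairs, and search with geodesic distances instead.

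\section{Preliminaries}
We work in the real RAM model and assume that no three points of $P$ are collinear. Note that $k=O(n)$. Throughout, $G$ is a plane spanning subgraph of $\Vis(P,S)$ and $\rho$ is its spanning ratio. We assume that $G$ is connected, since otherwise $\rho$ is infinite.

Cut the plane open along the constraints. An endpoint of constraints then has one copy in each of the wedges around it. The \emph{geodesic distance} $g(u,v)$ is the length of a shortest path in the resulting domain from a copy of $u$ to a copy of $v$, and is infinite if there is no such path. A shortest path bends only at endpoints of constraints, so it is a path of $\Vis(P,S)$. Hence $g(u,v)\geq d_{\Vis(P,S)}(u,v)$, and $g(u,v)=|uv|$ when $u$ and $v$ are visible to each other.

\begin{lemma}
  \label{lem:Geodesic}
  The spanning ratio $\rho$ is the maximum of $d_G(u,v)/g(u,v)$ over all distinct $u,v\in P$.
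\end{lemma}
\begin{proof}
  Since $g\geq d_{\Vis(P,S)}$, the maximum is at most $\rho$. Conversely, take a pair that attains $\rho$ and a shortest path between its two vertices in $\Vis(P,S)$. By the triangle inequality in $G$, some edge $xy$ of this path has $d_G(x,y)\geq\rho\cdot|xy|=\rho\cdot g(x,y)$.
\end{proof}

We use three known tools. The first is the algorithm of Hershberger and Suri~\cite{HS99}, in its version for several sources with given release times. For $m$ sources in a polygonal domain with $k$ edges, it builds the shortest path map in $\Ot(m+k)$ time. We place a source at every copy of every point of a set $B$, which adds at most $2k$ sources, and shift the weights so that they are non-negative. We then prepare the map for point location and store, for each endpoint of a constraint, the smallest value among its copies. This gives the following lemma.

\begin{lemma}[\cite{HS99}]
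  \label{lem:Nearest}
  Given $B\subseteq P$ and real weights $\lambda(v)$ for $v\in B$, one can build in $\Ot(|B|+k)$ time a structure that returns $\min_{v\in B}\,(\lambda(v)+g(u,v))$ for any $u\in P$ in $O(\log n)$ time.
\end{lemma}

The second tool is a division of $G$. We first add edges to $G$ until all faces are triangles. The new edges need not be straight. We give each of them a weight larger than the total weight of $G$, so no distance changes. A \emph{piece} is a connected subgraph of the resulting graph, and a \emph{hole} of a piece is a face of the piece that is not a face of the whole graph.

\begin{lemma}[\cite{KMS13}]
  \label{lem:Division}
  For every $r$ between a sufficiently large constant and $n$, one can compute in $O(n)$ time $O(n/r)$ pieces that together contain all edges. Each piece has $O(r)$ vertices and $O(1)$ holes, and shares $O(\sqrt r)$ vertices with other pieces. The shared vertices lie on its holes.
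\end{lemma}

Fix a piece $R$. We call its shared vertices \emph{sites} and write $d_R$ for distances within $R$. Suppose every site $s$ has a weight $\omega(s)$. We say that $s$ \emph{beats} $s'$ at a vertex $v$ if
\[
  \omega(s)+d_R(s,v)<\omega(s')+d_R(s',v).
\]
We assume that shortest paths in $R$ are unique and that these comparisons have no ties. As in~\cite{GKMSW21}, this is enforced by consistent symbolic tie-breaking, which changes no distance. The \emph{cell} $V(s)$ consists of the vertices at which $s$ beats all other sites, and the cells form the \emph{Voronoi diagram} of $\omega$.

Let $T_s$ be the shortest path tree of $R$ rooted at $s$. The triangle inequality gives the following property.

\medskip
\noindent $(*)$ \emph{If $s'$ beats $s$ at a vertex $y$, then $s'$ beats $s$ at every descendant of $y$ in $T_s$.}
\medskip

Consequently, a non-empty cell $V(s)$ is a subtree of $T_s$ that contains the root. The same holds for the set $U(s,s')$ of vertices at which $s$ beats $s'$.

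A \emph{dart} is an edge of $R$ with a direction. Let $\beta(s,s')$ be the set of darts that go from $U(s,s')$ to its complement $U(s',s)$. When both sets are non-empty, both are connected, so the duals of these darts form a simple cycle. We call $\beta(s,s')$, with this cyclic order, the \emph{bisector} of $s$ and $s'$. Every dart from $V(s)$ to $V(s')$ belongs to $\beta(s,s')$. The third tool computes the boundaries of all cells in terms of bisectors.

\begin{lemma}[\cite{GKMSW21}]
  \label{lem:Voronoi}
  A piece with $O(r)$ vertices and $b$ sites on $O(1)$ holes can be preprocessed in $\Ot(rb^2)$ time so that the Voronoi diagram of any weights can be computed in $\Ot(b)$ time. The diagram is given as a planar map with $O(b)$ \emph{Voronoi edges}, which partition the edges of $R$ that join different cells. A Voronoi edge between $V(s)$ and $V(s')$ is a contiguous portion of $\beta(s,s')$, specified by the two sites and by its first and last dart.
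\end{lemma}

The sites with non-empty cells are those that appear on a Voronoi edge. If there are no Voronoi edges, one cell contains all of $R$, and we find its site by comparing all sites at a single vertex.

\section{Decomposing a Voronoi Diagram into Ranges}
In this section, we show that every Voronoi diagram in $R$ is a union of $O(b)$ orthogonal ranges. Their coordinates are computed in advance and do not depend on the weights.

For a site $s$, we extend $T_s$ to a plane tree $T_s^+$. For every dart $xy$ whose edge is not in $T_s$, we attach a new leaf to $x$, drawn along a short initial part of that edge. Every dart $xy$ for which $y$ is not the parent of $x$ now corresponds to a child of $x$ in $T_s^+$. We number the nodes of $T_s^+$ in preorder. The children of a node are visited in clockwise order, starting from the edge to its parent, or from an arbitrary place at the root. We call these numbers \emph{positions} and write $\pos_s(v)$ for the position of a vertex $v$. The position of a dart is that of the corresponding child. The \emph{span} of a dart is the interval of positions in the subtree of that child.

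Let $U$ be a subtree of $T_s$ that contains the root. The preorder follows a walk around $U$, which has two consequences:
\begin{itemize}
  \item If we contract $U$ to a single vertex, the darts that leave $U$ appear around this vertex in the cyclic order of their positions.
  \item The spans of these darts are pairwise disjoint, and every vertex outside $U$ has its position in one of them.
\end{itemize}
Taking $U=U(s,s')$, we see that the cyclic order of $\beta(s,s')$ is the cyclic order of the positions of its darts. We orient $\beta(s,s')$ accordingly.

For an ordered pair of sites $(s,s')$, we map each vertex $v$ of $R$ to the point
\[
  \bigl(\pos_s(v),\ d_R(s,v)-d_R(s',v)\bigr).
\]
A \emph{range} of $(s,s')$ is the set of vertices whose first coordinate lies in a given interval and whose second coordinate is less than a given threshold, which may be infinite. Note that $s$ beats $s'$ at $v$ exactly when the second coordinate of $v$ is less than $\omega(s')-\omega(s)$. We allow $s'=s$, so that ranges are also defined when there is only one site.

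Now fix the weights and a site $s$ with a non-empty cell. Consider a Voronoi edge between $V(s)$ and $V(s')$, with its darts directed away from $V(s)$. It is a cyclic interval of $\beta(s,s')$. If the positions wrap around inside it, we split it in two at that place. We call the resulting sets of darts \emph{runs}, and we call $s'$ their \emph{rival}. Thus every dart that leaves $V(s)$ lies in exactly one run, and a run with rival $s'$ consists of darts that are consecutive in $\beta(s,s')$ when sorted by position.

\begin{lemma}
  \label{lem:NoAlternation}
  Let $X$ and $Y$ be distinct runs of $s$. There are no darts $x_1,x_2\in X$ and $y_1,y_2\in Y$ whose positions appear in the cyclic order $x_1,y_1,x_2,y_2$.
\end{lemma}
\begin{proof}
  If the two runs have the same rival $s'$, they are disjoint intervals of $\beta(s,s')$ sorted by position, so they do not alternate.

  Suppose that they have different rivals $s'$ and $s''$, and that such darts exist. Contract $V(s)$ to a vertex $z$. The darts $x_1$ and $x_2$ end in the connected set $V(s')$, so together with a path in that set they form a cycle through $z$. In the same way, $y_1$ and $y_2$ form a cycle with a path in $V(s'')$. These two cycles cross at $z$ and have no other point in common, which is impossible in the plane.
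\end{proof}

For a run $X$, let $I(X)$ be the smallest interval of positions that contains the spans of all its darts. These intervals need not be disjoint, since the boundary of a cell can have several components. The next lemma tells us which interval to use.

\begin{lemma}
  \label{lem:Shortest}
  Let $p$ be a position in the span of a dart $x$ of a run $X$. Among the intervals of runs of $s$ that contain $p$, the interval $I(X)$ is the unique shortest one.
\end{lemma}
\begin{proof}
  Let $Y\neq X$ be a run with $p\in I(Y)$. Let $y_1$ and $y_2$ be the darts of $Y$ with the smallest and the largest position. The spans of the darts leaving $V(s)$ are disjoint, so the span of $x$ lies strictly between those of $y_1$ and $y_2$. If some dart $x'$ of $X$ were not between $y_1$ and $y_2$, we would have the cyclic order $x',y_1,x,y_2$, contradicting Lemma~\ref{lem:NoAlternation}. Hence all spans of $X$ lie between those of $y_1$ and $y_2$, and $I(X)$ is a proper subset of $I(Y)$.
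\end{proof}

Suppose $s$ has $m$ runs. The endpoints of their intervals cut the positions into at most $2m+1$ intervals, which we call \emph{sectors}. The \emph{rival of a sector} is the rival of a shortest interval $I(X)$ that contains it. A sector that lies in no such interval has no rival.

\begin{lemma}
  \label{lem:Sector}
  Let $v$ be a vertex and let $J$ be the sector that contains $\pos_s(v)$. Then $v\in V(s)$ if and only if $J$ has no rival or $s$ beats the rival of $J$ at $v$.
\end{lemma}
\begin{proof}
  If $v\in V(s)$, then $s$ beats every other site at $v$, so the condition holds.

  If $v\notin V(s)$, the path from $s$ to $v$ in $T_s$ leaves $V(s)$ along a dart $xy$. Let $s'$ be the site whose cell contains $y$. The dart $xy$ belongs to a run with rival $s'$, and $\pos_s(v)$ lies in its span. By Lemma~\ref{lem:Shortest}, the rival of $J$ is $s'$. Since $s'$ beats $s$ at $y$, property $(*)$ shows that it also beats $s$ at $v$. Hence the condition fails.
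\end{proof}

\begin{theorem}
  \label{theo:Ranges}
  A piece with $O(r)$ vertices and $b$ sites on $O(1)$ holes can be preprocessed in $\Ot(rb^2)$ time so that the following holds. Given any weights, one can compute in $\Ot(b)$ time $O(b)$ ranges such that every cell $V(s)$ is the disjoint union of the computed ranges that belong to pairs of the form $(s,s')$.
\end{theorem}
\begin{proof}
  We carry out the preprocessing of Lemma~\ref{lem:Voronoi} and compute the trees $T_s^+$, with all positions and spans. For each ordered pair $(s,s')$, we sort the vertices by $d_R(s,v)-d_R(s',v)$. For any weights, $U(s,s')$ is a prefix of this order. We go through the prefixes one by one, keeping the darts that leave the current prefix in a search tree ordered by position. For each prefix, we record the first and the last such dart. Each dart is inserted and deleted at most once, so this takes $\Ot(r)$ time per pair.

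  Given the weights, we compute the Voronoi diagram by Lemma~\ref{lem:Voronoi}. Consider a Voronoi edge between $V(s)$ and $V(s')$. Comparing the positions of its first and last dart tells us whether it wraps around. If it does, the place where it wraps is given by the two darts recorded for the prefix $U(s,s')$, which we find by binary search. Thus we obtain all $O(b)$ runs and their intervals in $\Ot(b)$ time. For each site, a sweep over the endpoints of its intervals, with a priority queue ordered by length, yields the sectors and their rivals.

  For a sector $J$ of $s$ with rival $s'$, we output the range of $(s,s')$ with interval $J$ and threshold $\omega(s')-\omega(s)$. For a sector $J$ without a rival, we output the range of $(s,s)$ with interval $J$ and infinite threshold. The sectors of $s$ are disjoint, and by Lemma~\ref{lem:Sector} the union of these ranges is $V(s)$.
\end{proof}

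\section{Computing the Spanning Ratio}
In this section, we use Theorem~\ref{theo:Ranges} to compare $\rho$ with a given number, and then to compute it. For a piece $R$ of the division in Lemma~\ref{lem:Division}, let
\[
  \rho(R)=\max\left\{\frac{d_G(u,v)}{g(u,v)} \;:\; u\in P,\ v\in R,\ u\neq v\right\}.
\]
Every vertex lies in some piece, so by Lemma~\ref{lem:Geodesic}, $\rho$ is the largest of the values $\rho(R)$.

\begin{lemma}
  \label{lem:Decision}
  Given a piece $R$ and a number $t\geq1$, we can decide whether $\rho(R)>t$ in $\Ot(n\sqrt r+r^2(k+1))$ time.
\end{lemma}
\begin{proof}
  We call a pair $(u,v)$ with $v\in R$ a \emph{violation} if $d_G(u,v)>t\cdot g(u,v)$. The piece has $b=O(\sqrt r)$ sites. Running Dijkstra's algorithm in $G$ from each of them gives $d_G(u,s)$ for all $u\in P$ and all sites $s$ in $\Ot(n\sqrt r)$ time. We consider two cases, depending on whether $u$ lies in $R$.

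  \textbf{Case (a): $u\in R$.} A shortest path from $u$ to $v$ either stays in $R$, or stays in $R$ after its last site. Hence one run of Dijkstra's algorithm in $R$, in which $u$ starts with value $0$ and each site $s$ starts with value $d_G(u,s)$, gives $d_G(u,v)$ for all $v\in R$. Lemma~\ref{lem:Nearest} with $B=\{u\}$ gives $g(u,v)$ for all $v\in R$. We check these pairs directly. Over all $u\in R$, this takes $\Ot(r(r+k))$ time.

  \textbf{Case (b): $u\notin R$.} We first build structures that are shared by all such $u$. We carry out the preprocessing of Theorem~\ref{theo:Ranges}. For each ordered pair of sites $(s,s')$, we build a two-dimensional range tree~\cite{BCKO08} on the points that represent the vertices of $R$. It has $O(r\log r)$ \emph{canonical sets} of total size $O(r\log^2 r)$, and every range of $(s,s')$ is the disjoint union of $O(\log^2 r)$ of them, which can be listed in $O(\log^2 r)$ time. For each canonical set $B$ of $(s,s')$, we build the structure of Lemma~\ref{lem:Nearest} with the weights
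  \[
    \lambda(v)=-d_R(s,v)/t.
  \]
  These weights do not depend on $u$. There are $O(r)$ pairs of sites, and each takes $\Ot(r(k+1))$ time. Thus all structures are built in $\Ot(r^2(k+1))$ time.

  Now fix $u\notin R$ and set $\omega(s)=d_G(u,s)$ for every site $s$. A shortest path from $u$ to a vertex $v\in R$ contains a site and stays in $R$ after its last site. Therefore $d_G(u,v)=\min_s(\omega(s)+d_R(s,v))$. For $v\in V(s)$ the minimum is attained at $s$, so $(u,v)$ is a violation if and only if
  \[
    g(u,v)-d_R(s,v)/t\;<\;\omega(s)/t.
  \]
  We compute the $O(\sqrt r)$ ranges of Theorem~\ref{theo:Ranges} and split each into canonical sets. Every resulting set $B$ belongs to a pair $(s,s')$ and is contained in $V(s)$. A single query with $u$ returns the minimum of the left-hand side over $v\in B$, and so tells us whether $B$ contains a violation. Since these sets cover $R$, we have tested $u$ against all of $R$ in $\Ot(\sqrt r)$ time. Over all $u\notin R$, this takes $\Ot(n\sqrt r)$ time.
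\end{proof}

Applying Lemma~\ref{lem:Decision} to all $O(n/r)$ pieces takes time
\[
  \Ot\left(\frac{n^2}{\sqrt r}+n\,r\,(k+1)\right).
\]
We choose $r=\Theta\bigl((n/(k+1))^{2/3}\bigr)$, and at least the constant required by Lemma~\ref{lem:Division}. This is possible because $k=O(n)$. Both terms are then $\Ot(n^{5/3}(k+1)^{1/3})$, which gives the following corollary.

\begin{corollary}
  \label{cor:Decision}
  Given $t$, we can decide in $\Ot(n^{5/3}(k+1)^{1/3})$ time whether a plane subgraph of $\Vis(P,S)$ is a $t$-spanner of $\Vis(P,S)$.
\end{corollary}

To compute $\rho$ itself, we process the pieces in random order. This is the observation underlying Chan's randomized optimization technique~\cite{C99}.

\begin{theorem}
  \label{theo:Main}
  Let $P$ be a set of $n$ points and let $S$ be a set of $k$ constraints. The exact spanning ratio of a plane subgraph of $\Vis(P,S)$ can be computed in $\Ot(n^{5/3}(k+1)^{1/3})$ expected time.
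\end{theorem}
\begin{proof}
  We start with $t=1$ and consider the pieces in uniformly random order. For each piece $R$, we use Lemma~\ref{lem:Decision} to test whether $\rho(R)>t$. If so, we compute $\rho(R)$ directly and set $t=\rho(R)$. For this, we run Dijkstra's algorithm in $G$ from each $v\in R$, and apply Lemma~\ref{lem:Nearest} with $B=\{v\}$ to get all distances $g(u,v)$. This takes $\Ot(nr)$ time. After the last piece, $t$ is the largest value $\rho(R)$, which is $\rho$.

  The tests take $\Ot(n^{5/3}(k+1)^{1/3})$ time in total, as in Corollary~\ref{cor:Decision}. The $i$-th piece causes a direct computation only if its value is strictly larger than those of all earlier pieces. This happens with probability at most $1/i$. Hence the expected number of direct computations is $O(\log n)$, and their expected cost is $\Ot(nr)=\Ot(n^{5/3})$.
\end{proof}

The random choices affect only the running time, and the answer is always correct. Setting $k=0$ gives the result for the complete Euclidean graph.

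\begin{corollary}
  The exact spanning ratio of a plane geometric graph on $n$ vertices can be computed in $\Ot(n^{5/3})$ expected time.
\end{corollary}

\section{Graphs with Crossings}
In this section, we show that Theorem~\ref{theo:Main} is unlikely to extend to sparse graphs whose edges may cross. In the \emph{orthogonal vectors} problem, we are given vectors $A_1,\dots,A_N$ and $B_1,\dots,B_N$ in $\{0,1\}^D$, and we ask whether some $A_i$ and $B_j$ have no common 1. Williams~\cite{W05} showed that the Strong Exponential Time Hypothesis implies the following: for every $\epsilon>0$ there is a constant $C$ such that the problem with $D=C\log N$ cannot be solved in $O(N^{2-\epsilon})$ time. We adapt the reduction of Roditty and Vassilevska Williams~\cite{RV13} for the diameter, so that all edge weights are Euclidean lengths.

\begin{theorem}
  \label{theo:LowerBound}
  Under the Strong Exponential Time Hypothesis, there is no $\epsilon>0$ for which the spanning ratio of a geometric graph with $m$ edges can be computed in $O(m^{2-\epsilon})$ time. This holds even if there are no constraints and the graph is known to be a 4-spanner.
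\end{theorem}
\begin{proof}
  We may assume that $D\leq N$ and that no vector is zero. Let $L=10N^2$. We place three columns of points: $a_i=(0,i)$ and $b_i=(L,i)$ for $1\leq i\leq N$, and $c_\ell=(2L,\ell)$ for $1\leq\ell\leq D$. We join consecutive points of each column by \emph{vertical} edges of length 1. We add the edge $a_ic_\ell$ if the $\ell$-th entry of $A_i$ is 1, and the edge $b_jc_\ell$ if the $\ell$-th entry of $B_j$ is 1. The graph has $m=O(ND)$ edges. The distance between two points in different columns exceeds their horizontal distance by at most $N^2/(2L)=1/20$.

  Two points in the same column have ratio 1. Any point $a_i$ or $b_j$ reaches any $c_\ell$ by one non-vertical edge and fewer than $N$ vertical edges, so these pairs have ratio less than 2. It remains to consider the pairs $a_i,b_j$. Each is joined by a path of length at most $3L+N+1/10$, so the graph is a 4-spanner.

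  If $A_i$ and $B_j$ have a common 1, the graph contains a path $a_i,c_\ell,b_j$ of length at most $3L+1/10$. The ratio of the pair is then at most $3+0.1/L$.

  Otherwise, the graph contains no such path. Every path from $a_i$ to $b_j$ visits the third column, so its non-vertical edges have total length at least $3L$. In addition, it contains a vertical edge or at least four non-vertical edges. In both cases its length is at least $3L+1$, and the ratio of the pair is at least
  \[
    \frac{3L+1}{L+1/20}>3+\frac{0.8}{L}.
  \]

  Thus the spanning ratio exceeds $3+0.5/L$ if and only if there is an orthogonal pair. This gap survives a sufficiently small perturbation of the points into general position. Since $m=O(N\log N)$, an $O(m^{2-\epsilon})$ algorithm would solve the orthogonal vectors problem in $O(N^{2-\epsilon/2})$ time for every constant $C$.
\end{proof}

\section{Conclusion}
We computed the exact spanning ratio of a plane subgraph of $\Vis(P,S)$ in $\Ot(n^{5/3}(k+1)^{1/3})$ expected time. This is truly subquadratic for plane geometric graphs, and it remains so for up to $n^{1-\epsilon}$ constraints. We also showed that sparse graphs with crossings admit no truly subquadratic algorithm unless the Strong Exponential Time Hypothesis fails.

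The main question that we leave open is the case $k=\Theta(n)$. The factor depending on $k$ arises only because Lemma~\ref{lem:Nearest} processes all constraints for every canonical set. A structure that could be built in $\Ot(|B|)$ time, after preprocessing the constraints once, would give $\Ot(n^{5/3})$ time for all $k$. As a first step, one could try to replace $k$ by the number of connected components of $S$.

It is also natural to ask whether the exponent $5/3$ can be lowered. Our algorithm uses the geometry only through nearest neighbor queries. The spanning ratio of a plane graph might therefore be easier to compute than the diameter of a weighted planar graph, and a reduction in either direction would be of interest.

\begin{thebibliography}{99}

\bibitem{AAAS94}
P.~K. Agarwal, N.~Alon, B.~Aronov, and S.~Suri.
Can visibility graphs be represented compactly?
\emph{Discrete \& Computational Geometry}, 12:347--365, 1994.

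\bibitem{AKKLMSS08}
P.~K. Agarwal, R.~Klein, C.~Knauer, S.~Langerman, P.~Morin, M.~Sharir, and M.~Soss.
Computing the detour and spanning ratio of paths, trees, and cycles in 2D and 3D.
\emph{Discrete \& Computational Geometry}, 39:17--37, 2008.

\bibitem{BCKO08}
M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}.
Springer, third edition, 2008.

\bibitem{BFRV19}
P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot.
On plane constrained bounded-degree spanners.
\emph{Algorithmica}, 81, 2019. arXiv:1704.03596.

\bibitem{BK06}
P.~Bose and J.~M. Keil.
On the stretch factor of the constrained Delaunay triangulation.
In \emph{Proceedings of ISVD}, pages 25--31, 2006.

\bibitem{BS13}
P.~Bose and M.~Smid.
On plane geometric spanners: A survey and open problems.
\emph{Computational Geometry}, 46(7):818--830, 2013.

\bibitem{C19}
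S.~Cabello.
Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs.
\emph{ACM Transactions on Algorithms}, 15(2), 2019.

\bibitem{CK09}
S.~Cabello and C.~Knauer.
Algorithms for graphs of bounded treewidth via orthogonal range searching.
\emph{Computational Geometry}, 42(9):815--824, 2009.

\bibitem{C99}
T.~M. Chan.
Geometric applications of a randomized optimization technique.
\emph{Discrete \& Computational Geometry}, 22:547--567, 1999.

\bibitem{F87}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
\emph{SIAM Journal on Computing}, 16(6):1004--1022, 1987.

\bibitem{GKMSW21}
P.~Gawrychowski, H.~Kaplan, S.~Mozes, M.~Sharir, and O.~Weimann.
Voronoi diagrams on planar graphs, and computing the diameter in deterministic $\Ot(n^{5/3})$ time.
\emph{SIAM Journal on Computing}, 50(2):509--554, 2021.

\bibitem{HS99}
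J.~Hershberger and S.~Suri.
An optimal algorithm for Euclidean shortest paths in the plane.
\emph{SIAM Journal on Computing}, 28(6):2215--2256, 1999.

\bibitem{KMS13}
P.~N. Klein, S.~Mozes, and C.~Sommer.
Structured recursive separator decompositions for planar graphs in linear time.
In \emph{Proceedings of STOC}, pages 505--514, 2013.

\bibitem{MCD26}
G.~Mo, K.~Cheng, and H.~Ding.
The stretch factor of planar Delaunay triangulations is nearly determined.
arXiv:2609.07979, 2026.

\bibitem{NS00}
G.~Narasimhan and M.~Smid.
Approximating the stretch factor of Euclidean graphs.
\emph{SIAM Journal on Computing}, 30(3):978--989, 2000.

\bibitem{NS07}
G.~Narasimhan and M.~Smid.
\emph{Geometric Spanner Networks}.
Cambridge University Press, 2007.

\bibitem{RV13}
L.~Roditty and V.~Vassilevska Williams.
Fast approximation algorithms for the diameter and radius of sparse graphs.
In \emph{Proceedings of STOC}, pages 515--524, 2013.

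\bibitem{W05}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theoretical Computer Science}, 348:357--365, 2005.

\bibitem{W08}
C.~Wulff-Nilsen.
Wiener index, diameter, and stretch factor of a weighted planar graph in subquadratic time.
Technical report, University of Copenhagen, 2008.

\bibitem{W10}
C.~Wulff-Nilsen.
Computing the maximum detour of a plane geometric graph in subquadratic time.
\emph{Journal of Computational Geometry}, 1(1):101--122, 2010.

\end{thebibliography}

\end{document}
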